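\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SO}{{\rm SO}(3)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the controllability of a rotating symmetric molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boscain, Pozzoli and Sigalotti proved that a quantum symmetric-top driven by three orthogonal electric fields is approximately controllable, and can track any curve of unitary operators in modulus, provided that its dipole is neither parallel nor orthogonal to the symmetry axis and that the ratio of its moments of inertia is irrational. We give a short self-contained proof, with no Lie--Galerkin condition and no table of matrix elements. One resonant frequency isolates a transition out of the ground state. One commutator identity then extends the control to every vector that the fields generate from the ground state, and these vectors include all polynomials on $\SO$. A further computation replaces the irrationality assumption by the necessary condition that the top is not spherical.
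\end{abstract}
\textbf{Keywords:} Quantum control, bilinear Schr\"odinger equation, symmetric-top molecule, tracking, cyclic vector

\section{Introduction}

Steering the rotation of molecules with electric fields is a basic task of quantum control (see the review \cite{KLS}). For a rigid molecule with moments of inertia $I_1,I_2,I_3$ and dipole $\delta\in\mathbb{R}^3$, the model is
\begin{equation}\label{top}
\ii\frac{\partial\psi}{\partial t}=\Big(H+\sum_{l=1}^3u_l(t)B_l\Big)\psi,\qquad \psi(t)\in L^2(\SO),
\end{equation}
where $H$ is the rotational energy and $B_l$ is the multiplication by $-\langle R\delta,e_l\rangle$, $R\in\SO$. The molecule is a \emph{symmetric-top} if $I_1=I_2$. The eigenvalues of $H$ have unbounded multiplicities, so that a resonant field usually drives many transitions at once.

Planar molecules were shown to be approximately controllable in \cite{BCCS}, and linear ones in \cite{BCS}, by a criterion called the Lie--Galerkin tracking condition. Boscain, Pozzoli and Sigalotti \cite{BPS} treated the symmetric-top. Their main result, restated here as Theorem~\ref{main}, gives tracking in modulus when $I_2/I_3\notin\mathbb{Q}$ and $\delta$ is neither parallel nor orthogonal to the symmetry axis. They derive a block-wise test from the theorem of \cite{BCS}, and then generate the special unitary algebra of every pair of consecutive angular momentum shells. This takes three families of frequencies, the explicit matrix elements of the $B_l$, a Vandermonde argument, an induction on the magnetic quantum number and a three-wave mixing scheme. Their theorem was extended by perturbation to almost every asymmetric-top in \cite{Pozzoli}, and finite rotational subsystems were studied with graph methods in \cite{PLSBK}. We are not aware of another proof of it.

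The proof given here never separates the degenerate transitions between excited states. The component of $\delta$ along the symmetry axis drives exactly one family of transitions at frequency $1/I_2$, and all of them start from the ground state. The corresponding operators have rank one. By an abstract test (Theorem~\ref{test}), it is then enough to show that the ground state is a cyclic vector. This is a question about \emph{products} of operators rather than Lie brackets, and its answer is immediate, because two independent columns of a rotation matrix determine the third.

Irrationality is used in a single step, to tell apart the two components of the dipole. Performing that step differently, we obtain the same conclusion whenever $I_2\ne I_3$ (Theorem~\ref{all}). This settles the case of rational ratios, left open in \cite{BPS}. The proof of Theorem~\ref{main} does not depend on this addition.

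Several ideas come from earlier work. Resonant averaging, and tracking as its by-product, are used in \cite{BCCS,Chambrion,BCS}, and the separation of frequencies by irrationality is taken from \cite{BPS}. Keyl \cite{Keyl} works, as we do, with a strongly closed Lie algebra of bounded operators; his controllability theorem requires simple, rationally independent eigenvalues. The closest relatives of Theorem~\ref{test} are the results of Godsil and Severini \cite{GS} and, in infinite dimension, of Lonigro \cite{Lonigro}. There the controls are rank-one projections and controllability reduces to cyclicity, and the proof in \cite{Lonigro} also enlarges a controlled subspace one dimension at a time. Our control operators have infinite rank, the rank-one operators extracted from them are nilpotent, and the conclusion includes tracking. Finally, the double commutator used for Theorem~\ref{all} is the basic operation of the saturation method \cite{DN,CP}. Parada \cite{Parada} applies that method to a bi-invariant metric on $\SO$ with seven or more potentials, and also recovers the third column of $R$ by a vector product.

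The paper has two further sections. Section~\ref{abstract} contains the abstract test and Section~\ref{molecule} applies it to the molecule. The elementary facts on tracking are proved in Appendix~\ref{appA}. Appendix~\ref{appB} is needed only for Theorem~\ref{all}.

\section{Multi-input Schr\"odinger equation}\label{abstract}

\subsection{Tracking in the interaction picture}

Let $\HH$ be a separable infinite-dimensional complex Hilbert space, with scalar product linear in the first entry. Let $H$ be a self-adjoint operator with an orthonormal basis of eigenvectors $(\phi_k)_{k\in\mathbb{N}}$, let $B_1,\dots,B_\ell$ be bounded self-adjoint operators, and let $U\subset\mathbb{R}^\ell$ be a neighborhood of $0$. A \emph{control} is a piecewise constant function with values in $U$. We write $\Gamma^u_{t,s}$ for the propagator from time $s$ to time $t$ of
\begin{equation}\label{system}
\ii\dot\psi=\Big(H+\sum_{l=1}^\ell u_l(t)B_l\Big)\psi .
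\end{equation}
The system is \emph{approximately controllable} if, for every unit vector $\psi$, the vectors $\Gamma^u_{t,0}\psi$ are dense in the unit sphere. A \emph{curve} is a strongly continuous map $X:[0,T]\to U(\HH)$ with $X_0=\Id$. Set $\mathcal{M}(\psi)=\sum_k|\langle\psi,\phi_k\rangle|\phi_k$.

\begin{definition}[\cite{BCS,BPS}]
System \eqref{system} is an \emph{m-tracker} if, for every curve $X$, every finite set $F\subset\HH$ and every $\epsilon>0$, there are a control $u$ on some interval $[0,s']$ and an increasing homeomorphism $\tau:[0,T]\to[0,s']$ such that
\[
\|\mathcal{M}(\Gamma^u_{\tau(t),0}\psi)-\mathcal{M}(X_t\psi)\|<\epsilon,\qquad t\in[0,T],\ \psi\in F.
\]
\end{definition}

The propagator in the interaction picture, $Y^u_{t,s}=e^{\ii tH}\Gamma^u_{t,s}e^{-\ii sH}$, is the strong solution of
\begin{equation}\label{interaction}
\partial_tY^u_{t,s}=-\ii\sum_{l=1}^\ell u_l(t)\,e^{\ii tH}B_le^{-\ii tH}\,Y^u_{t,s},\qquad Y^u_{s,s}=\Id .
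\end{equation}

\begin{definition}
A curve $X$ is \emph{trackable} if, for every $s\ge0$, every finite set $F\subset\HH$ and every $\epsilon>0$, there are a control $u$ on some interval $[s,s']$ and an increasing homeomorphism $\tau:[0,T]\to[s,s']$ such that
\[
\|Y^u_{\tau(t),s}\psi-X_t\psi\|<\epsilon,\qquad t\in[0,T],\ \psi\in F.
\]
\end{definition}

\begin{remark}\label{implies}
Suppose that every curve is trackable. Then \eqref{system} is an m-tracker, because $\mathcal{M}$ is $1$-Lipschitz and $\mathcal{M}\circ e^{\ii tH}=\mathcal{M}$. It is also approximately controllable. Indeed, given unit vectors $\psi_0,\psi_1$, track a curve with $X_T\psi_0=\psi_1$ and then switch off the control. This gives $\|\Gamma^u_{t,0}\psi_0-e^{-\ii tH}\psi_1\|<\epsilon$ for all $t\ge s'$. By Dirichlet's simultaneous approximation theorem, $\|e^{-\ii tH}\psi_1-\psi_1\|<\epsilon$ for some such $t$.
\end{remark}

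Let $\g$ be the set of bounded skew-adjoint operators $A$ such that $[0,1]\ni t\mapsto e^{trA}$ is trackable for every $r\in\mathbb{R}$, and let $\LL=\g+\ii\g$. Denote by $\Pi_\lambda$ the orthogonal projection onto $\ker(H-\lambda)$. For a bounded self-adjoint operator $B$ and $\omega\in\mathbb{R}$, the part of $B$ that raises the energy by $\omega$ is
\[
\FF_\omega(B)=\sum_\lambda\Pi_{\lambda+\omega}B\,\Pi_\lambda .
\]
The terms have orthogonal ranges, so the sum converges strongly and $\|\FF_\omega(B)\|\le\|B\|$. Moreover, $\FF_\omega(B)^*=\FF_{-\omega}(B)$. The following facts are proved in Appendix~\ref{appA}.

\begin{proposition}\label{tracking}
\begin{enumerate}
\item[(i)] $\g$ is a real Lie algebra, closed under strong limits of sequences. Hence $\LL$ is a complex Lie algebra, stable under adjoints, whose skew-adjoint elements form $\g$.
\item[(ii)] $\FF_\omega(B_l)\in\LL$ for all $\omega\in\mathbb{R}$ and $l=1,\dots,\ell$.
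\item[(iii)] If $\g$ contains all bounded skew-adjoint operators, then every curve is trackable.
\end{enumerate}
\end{proposition}

\subsection{A controllability test based on a cyclic vector}

For $y\in\HH$, write $y^*$ for the linear form $\langle\cdot,y\rangle$, so that $xy^*$ is the operator $\psi\mapsto\langle\psi,y\rangle x$. For a finite-dimensional subspace $V$, let $\mathfrak{sl}(V)$ be the space of traceless operators on $V$, extended by zero on $V^\perp$.

\begin{theorem}\label{test}
Assume that there is a unit vector $\phi$ such that
\begin{enumerate}
\item[(a)] $v_1\phi^*,v_2\phi^*\in\LL$ for two linearly independent vectors $v_1,v_2\perp\phi$;
\item[(b)] the smallest $\LL$-invariant linear subspace $\mathcal{K}$ containing $\phi$ is dense in $\HH$.
\end{enumerate}
Then every curve is trackable. In particular, \eqref{system} is an m-tracker and is approximately controllable.
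\end{theorem}

\begin{proof}
Call a subspace $V$ \emph{full} if $3\le\dim V<\infty$ and $\mathfrak{sl}(V)\subset\LL$. We first observe that
\begin{equation}\label{star}
\begin{gathered}
\text{if $3\le\dim V<\infty$, $c\in V$ is a unit vector,}\\
\text{and $wc^*\in\LL$ for all $w\in V\cap c^\perp$, then $V$ is full.}
\end{gathered}
\end{equation}
Indeed, for $w,z\in V\cap c^\perp$, the algebra $\LL$ contains $wc^*$, $cz^*=(zc^*)^*$ and $[wc^*,cz^*]=wz^*-(z^*w)\,cc^*$, and these operators span $\mathfrak{sl}(V)$. By (a), $\mathrm{span}\{\phi,v_1,v_2\}$ is therefore full.

We claim that if $V$ is full, $a\in V$ and $A\in\LL$, then $V+\mathbb{C}Aa$ is full. We may assume that $\|a\|=1$. Choose $b,c\in V$ such that $a,b,c$ are orthonormal. Then $ab^*,bc^*\in\LL$, so $\LL$ contains
\begin{equation}\label{key}
[[A,ab^*],bc^*]=(Aa)\,c^*-(b^*Ab)\,ac^*-(c^*Aa)\,bb^* .
\end{equation}
Let $x$ be the component of $Aa$ orthogonal to $V$. The right-hand side of \eqref{key} is the sum of $xc^*$ and of an operator on $V$ with trace $c^*Aa-c^*Aa=0$. Hence $xc^*\in\LL$, and the claim follows from \eqref{star} applied to $V+\mathbb{C}x$.

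The space $\mathcal{K}$ is spanned by the vectors $A_n\cdots A_1\phi$ with $n\ge0$ and $A_i\in\LL$. By the claim, a full subspace containing $\phi$ can be enlarged to a full subspace containing any given vector of this form. By (b) and separability, there is then an increasing sequence of full subspaces $V_n$ with dense union. Let $\pi_n$ be the orthogonal projection onto $V_n$, and let $A$ be any bounded skew-adjoint operator. For $N\ge n$, the operator
\[
\pi_nA\pi_n-\frac{\mathrm{tr}(\pi_nA\pi_n)}{\dim V_N}\,\pi_N
\]
is a skew-adjoint element of $\mathfrak{sl}(V_N)$, hence of $\g$. Letting $N\to\infty$ and then $n\to\infty$, we obtain $A\in\g$. We conclude by Proposition~\ref{tracking}(iii) and Remark~\ref{implies}.
\end{proof}

\section{Symmetric-top molecule}\label{molecule}

\subsection{The rotational Hamiltonian and the dipole interaction}

We now take $\HH=L^2(\SO)$, with the Haar measure normalized so that the constant function $\one$ has norm one, and any neighborhood $U$ of $0$ in $\mathbb{R}^3$. Let $R_{e_i}(\theta)$ be the rotation of angle $\theta$ about the $i$-th vector of the canonical basis. The Hamiltonians in \eqref{top} are
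\[
H=-\sum_{i=1}^3\frac{\partial_i^2}{2I_i},\qquad B_l=-(R\delta)_l,\qquad\text{where}\quad
\partial_if(R)=\frac{d}{d\theta}\Big|_{\theta=0}f(R\,R_{e_i}(\theta)).
\]
Here $-\ii\partial_i$ is the $i$-th angular momentum in the body frame, and functions are identified with multiplication operators. From now on $I_1=I_2$, and we set $\kappa=I_2/I_3-1$.

We use two textbook facts (see \cite{GC,VMK}) about the Wigner functions
\[
D^j_{k,m}=e^{\ii(m\alpha+k\gamma)}d^j_{k,m}(\beta),\qquad j=0,1,2,\dots,\quad k,m=-j,\dots,j,
\]
written in the Euler angles $R=R_{e_3}(\alpha)R_{e_2}(\beta)R_{e_3}(\gamma)$. First, they form an orthogonal basis of $\HH$, and
\begin{equation}\label{spectrum}
HD^j_{k,m}=\frac{j(j+1)+\kappa k^2}{2I_2}\,D^j_{k,m}.
\end{equation}
Second, their finite linear combinations form the space $\mathcal{P}$ of polynomials in the entries $R_{ab}$ of $R$. The function $D^0_{0,0}$ is constant, and $R_{13},R_{23},R_{33}$ form a basis of the span of the three functions $D^1_{0,m}$.

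We split the dipole as $\delta=\delta_3e_3+\delta^\perp$, with $\delta^\perp=(\delta_1,\delta_2,0)^T$. Accordingly,
\[
B_l=B_l^\parallel+B_l^\perp,\qquad B_l^\parallel=-\delta_3R_{l3},\qquad B_l^\perp=-(R\delta^\perp)_l .
\]
Since $R_{e_3}(\gamma)$ fixes $e_3$ and rotates $\delta^\perp$, the function $B_l^\parallel$ does not depend on $\gamma$, while $B_l^\perp$ is a combination of $e^{\ii\gamma}$ and $e^{-\ii\gamma}$ with coefficients depending on $\alpha,\beta$. Thus $B_l^\parallel$ preserves the quantum number $k$, and $B_l^\perp$ changes it by $\pm1$.

\subsection{Controllability for an irrational ratio of the moments of inertia}

\begin{theorem}[Boscain, Pozzoli and Sigalotti \cite{BPS}]\label{main}
Let $I_1=I_2$, $I_2/I_3\notin\mathbb{Q}$, $\delta_3\ne0$ and $\delta^\perp\ne0$. Then \eqref{top} is an m-tracker and is approximately controllable.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{test} with $\phi=\one$.

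\emph{Step 1: the two components of the dipole can be used separately,} in the sense that
\begin{equation}\label{split}
\FF_\omega(B_l^\parallel)\in\LL\quad\text{and}\quad\FF_\omega(B_l^\perp)\in\LL,\qquad\omega\in\mathbb{R},\quad l=1,2,3.
\end{equation}
By \eqref{spectrum}, and because $j(j+1)$ is even, $\FF_\omega(B_l^\parallel)$ vanishes unless $I_2\omega\in\mathbb{Z}$. Since $(k\pm1)^2-k^2$ is odd, $\FF_\omega(B_l^\perp)$ vanishes unless $I_2\omega\in\mathbb{Z}+\frac{\kappa}{2}(2\mathbb{Z}+1)$. These two sets are disjoint, as $\kappa$ is irrational. For each $\omega$, one of the two operators in \eqref{split} is therefore zero, and the other equals $\FF_\omega(B_l)$. So \eqref{split} follows from Proposition~\ref{tracking}(ii).

\emph{Step 2: condition (a).} A transition $j\to j'$ with $k$ fixed raises the energy by $1/I_2$ only if $j'(j'+1)-j(j+1)=2$, that is, only if $j=0$ and $j'=1$. Hence $\FF_{1/I_2}(B_l^\parallel)$ annihilates every Wigner function with $j\ge1$. Moreover, $B_l^\parallel\one=-\delta_3R_{l3}$ is an eigenfunction of $H$ with eigenvalue $1/I_2$. Consequently,
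\[
\FF_{1/I_2}(B_l^\parallel)=v_l\one^*,\qquad v_l=-\delta_3R_{l3}.
\]
These operators belong to $\LL$ by \eqref{split}. As $\delta_3\ne0$, the functions $v_1,v_2,v_3$ are linearly independent, and they are orthogonal to $\one$.

\emph{Step 3: condition (b).} Let $p\in\mathcal{K}\cap\mathcal{P}$, and let $B$ be one of the functions $B_l^\parallel,B_l^\perp$. Both $p$ and the product of $B$ with any Wigner function are finite combinations of eigenfunctions of $H$. Hence $Bp=\sum_\omega\FF_\omega(B)p$ is a finite sum, and it lies in $\mathcal{K}\cap\mathcal{P}$ by \eqref{split}. So $\mathcal{K}\cap\mathcal{P}$ is stable under multiplication by the components of $Re_3$ and of $R\delta^\perp$, and therefore by those of
\[
Re_3\times R\delta^\perp=R(e_3\times\delta^\perp).
\]
The vectors $e_3$, $\delta^\perp$, $e_3\times\delta^\perp$ form a basis of $\mathbb{R}^3$. Thus $\mathcal{K}\cap\mathcal{P}$ is stable under multiplication by every entry of $R$. Since it contains $\one$, it equals $\mathcal{P}$, which is dense in $\HH$.
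\end{proof}

\subsection{Controllability for an arbitrary ratio of the moments of inertia}

Steps 2 and 3 use only \eqref{split} and the assumptions on $\delta$. The two sets of frequencies in Step 1 are in fact disjoint unless $I_2/I_3$ is a quotient of two odd integers. The next proposition, proved in Appendix~\ref{appB}, also covers these ratios.

\begin{proposition}\label{resonant}
If $I_1=I_2\ne I_3$ and $\delta^\perp\ne0$, then \eqref{split} holds.
\end{proposition}

Using it in place of Step 1, we obtain the following result.

\begin{theorem}\label{all}
Let $I_1=I_2\ne I_3$, $\delta_3\ne0$ and $\delta^\perp\ne0$. Then \eqref{top} is an m-tracker and is approximately controllable.
\end{theorem}

\begin{remark}
For a symmetric-top, none of the three conditions $I_2\ne I_3$, $\delta_3\ne0$, $\delta^\perp\ne0$ can be dropped. If one of them fails, then $\delta$ lies on a principal axis of inertia. Let $S$ be the rotation of angle $\pi$ about that axis. The unitary involution $\psi(R)\mapsto\psi(RS)$ commutes with $H$ and with every $B_l$, so its two eigenspaces, both nonzero, are invariant. These obstructions are known; see \cite{BPS,Pozzoli}.
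\end{remark}

\appendix

\section{Proof of Proposition \ref{tracking}}\label{appA}

We say that curves $X^n$ \emph{converge} to $X$ if $\sup_t\|X^n_t\psi-X_t\psi\|\to0$ for every $\psi$. By definition, limits and increasing reparametrizations of trackable curves are trackable. If $X$ and $X'$ are trackable, so is their concatenation, which runs through $X_t$ and then through $X'_tX_T$. To see this, track $X$ on the set $F$ from time $s$ to some time $s'$, and then track $X'$ on the set $X_TF$ starting from $s'$. The two errors add, since all operators involved are unitary.

\begin{lemma}\label{averaging}
Let $A$ be bounded and skew-adjoint. Let $A_n(t)$, $t\in[0,1]$, be skew-adjoint operators, piecewise strongly continuous in $t$, with $\|A_n(t)\|\le K$ for all $n$ and $t$. Assume that $\int_0^tA_n(r)\psi\,dr\to tA\psi$ for all $t$ and $\psi$. Then the solutions of $\dot X^n_t=A_n(t)X^n_t$, $X^n_0=\Id$, converge to $t\mapsto e^{tA}$.
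\end{lemma}

\begin{proof}
Fix $\psi$, and set $y(t)=e^{tA}\psi$ and $y_n(t)=\psi+\int_0^tA_n(r)y(r)\,dr$. By assumption, $\int_0^tA_nz\to\int_0^tAz$ for every $\HH$-valued step function $z$. By uniform approximation, the same holds for $z=y$. So $y_n\to y$ pointwise, and then uniformly, because the $y_n$ have a common Lipschitz constant. Since $\dot y_n=A_ny_n+A_n(y-y_n)$, Duhamel's formula gives
\[
\|y_n(t)-X^n_t\psi\|\le K\sup_r\|y(r)-y_n(r)\|\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (i)]
A strongly convergent sequence of operators is bounded in norm, so closedness follows from Lemma~\ref{averaging} with $A_n$ constant in time. By definition, $\g$ is stable under multiplication by real numbers. For $A,C\in\g$, Taylor expansion in the operator norm gives
\begin{align*}
e^{A/n}e^{C/n}&=e^{(A+C)/n}+O(n^{-2}),\\
e^{A/\sqrt n}e^{C/\sqrt n}e^{-A/\sqrt n}e^{-C/\sqrt n}&=e^{[A,C]/n}+O(n^{-3/2}).
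\end{align*}
Take either product on the left, run through its exponential arcs in total time $1/n$, and repeat this $n$ times. The resulting curve is trackable, by concatenation. At the times $t=k/n$ it is within $O(n^{-1/2})$ in norm of $e^{t(A+C)}$, respectively $e^{t[A,C]}$, and between two consecutive such times it moves by $O(n^{-1/2})$. These two limit curves are therefore trackable. The same applies to real multiples of $A$ and $C$, so $A+C$ and $[A,C]$ belong to $\g$.
\end{proof}

\begin{proof}[Proof of (ii)]
Fix $l$ and $s\ge0$, and write $B=B_l$ and $B(r)=e^{\ii rH}Be^{-\ii rH}$. For all $\omega\in\mathbb{R}$, $t\in[0,1]$ and $\psi\in\HH$,
\begin{equation}\label{mean}
\frac1n\int_s^{s+nt}e^{-\ii\omega r}B(r)\psi\,dr\longrightarrow t\,\FF_\omega(B)\psi .
\end{equation}
Indeed, if $H\psi=\lambda\psi$, the integrand is $e^{\ii r(H-\lambda-\omega)}B\psi$, and expanding $B\psi$ in the eigenbasis shows that its mean tends to $\Pi_{\lambda+\omega}B\psi$. The general case follows by linearity and density.

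Let $z\in\mathbb{C}$, and let $f_n$ be a real step function on $[s,s+n]$ that is uniformly within $1/n$ of $ze^{-\ii\omega r}+\bar ze^{\ii\omega r}$. Take $u_l=f_n/n$ and the other components of $u$ equal to zero. For large $n$, this $u$ has values in $U$. By \eqref{interaction}, the curve $X^n_t=Y^u_{s+nt,s}$ is generated by $A_n(t)=-\ii f_n(s+nt)B(s+nt)$. By \eqref{mean} and Lemma~\ref{averaging}, it converges to $e^{tA}$, where
\[
A=-\ii\big(z\FF_\omega(B)+\bar z\FF_{-\omega}(B)\big).
\]
Since $s$ and $z$ are arbitrary, $A\in\g$. The choices $z=1$ and $z=\ii$ give $\FF_\omega(B)\in\LL$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $X$ be a curve on $[0,T]$ and let $t_k=kT/n$. By the spectral theorem, $X_{t_{k+1}}X_{t_k}^{-1}=e^{A_k}$ with $A_k$ skew-adjoint and $\|A_k\|\le\pi$. Let $X^n$ be the curve that runs through $e^{rA_k}X_{t_k}$, $r\in[0,1]$, during $[t_k,t_{k+1}]$. It is trackable, by concatenation. Since $|e^{\ii r\theta}-1|\le|e^{\ii\theta}-1|$ for $|\theta|\le\pi$ and $r\in[0,1]$, the spectral theorem gives
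\[
\|e^{rA_k}X_{t_k}\psi-X_{t_k}\psi\|\le\|X_{t_{k+1}}\psi-X_{t_k}\psi\|,\qquad\psi\in\HH .
\]
As $t\mapsto X_t\psi$ is uniformly continuous, $X^n$ converges to $X$. Hence $X$ is trackable.
\end{proof}

\section{Proof of Proposition \ref{resonant}}\label{appB}

Let $\mathcal{A}$ be the real vector space of real polynomials $f\in\mathcal{P}$ such that $\FF_\omega(f)\in\LL$ for every $\omega$. It contains $B_1,B_2,B_3$, so it suffices to prove that it contains $B_1^\perp,B_2^\perp,B_3^\perp$. Set $(\mu_1,\mu_2,\mu_3)=(1,1,1+\kappa)$ and
\[
Q(f,g)=\sum_{i=1}^3\mu_i\,\partial_if\,\partial_ig .
\]

We first show that $f,g\in\mathcal{A}$ implies $Q(f,g)\in\mathcal{A}$. As operators on $\mathcal{P}$, we have $Q(f,g)=I_2[f,[H,g]]$ and $[H,g]=\sum_\nu\nu\FF_\nu(g)$. Therefore
\[
\FF_\omega(Q(f,g))=I_2\sum_\nu\nu\,[\FF_{\omega-\nu}(f),\FF_\nu(g)]\qquad\text{on }\mathcal{P}.
\]
Here $\nu$ ranges over the countably many differences of eigenvalues of $H$, and only finitely many terms act nontrivially on a given polynomial. Taking adjoints term by term gives the same identity with $-\omega$ in place of $\omega$. So the partial sums $S_N\in\LL$ and their adjoints converge, pointwise on $\mathcal{P}$, to the bounded operator $S=\FF_\omega(Q(f,g))$ and to $S^*$. We now use a special case of the Trotter--Kato theorem \cite[Theorem III.4.8]{EN}: if $A_N$ and $A$ are bounded skew-adjoint operators and $A_N\to A$ pointwise on a dense subspace, then $e^{tA_N}\psi\to e^{tA}\psi$ for every $\psi$, uniformly for bounded $t$. Applied to the elements $S_N-S_N^*$ and $\ii(S_N+S_N^*)$ of $\g$, it shows that $S-S^*$ and $\ii(S+S^*)$ belong to $\g$. Hence $S\in\LL$.

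It remains to express $B_l^\perp$ by means of $Q$. Let $\eta=e_3\times\delta$, so that $|\eta|=|\delta^\perp|\ne0$. For $w\in\mathbb{R}^3$ we have $\partial_i(Rw)=R(e_i\times w)$. Together with $\sum_i(e_i\times\delta)(e_i\times\delta)^T=|\delta|^2\Id-\delta\delta^T$, this gives
\[
Q(B_l,B_m)=\mathrm{const}-(R\delta)_l(R\delta)_m+\kappa\,(R\eta)_l(R\eta)_m .
\]
By the Leibniz rule and the orthogonality of $R$,
\[
\sum_{m=1}^3Q\big((Rw)_l(Rw)_m,B_m\big)=-(R\,T(w))_l,
\]
where
\[
T(w)=\sum_{i=1}^3\mu_i\big(\langle w,e_i\times\delta\rangle\,e_i\times w+\langle e_i\times w,e_i\times\delta\rangle\,w\big).
\]
For $w=\delta$ the first terms vanish, and $T(\delta)=(2|\delta|^2+\kappa|\eta|^2)\delta$. For $w=\eta$ the second terms add up to zero, because $\langle\eta,\delta\rangle=0$ and $\eta_3=0$. Using $\langle\eta,e_i\times\delta\rangle=\langle e_i,\delta\times\eta\rangle$, we get
\[
T(\eta)=(\delta\times\eta)\times\eta+\kappa|\eta|^2\,e_3\times\eta=-|\eta|^2(\delta+\kappa\delta^\perp).
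\]
Altogether,
\[
\sum_{m=1}^3Q\big(Q(B_l,B_m),B_m\big)=-2\big(|\delta|^2+\kappa|\eta|^2\big)B_l-\kappa^2|\eta|^2B_l^\perp .
\]
The left-hand side and $B_l$ belong to $\mathcal{A}$, and $\kappa^2|\eta|^2\ne0$. Hence $B_l^\perp\in\mathcal{A}$. \qed

\end{document}
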